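# The integral Chow ring of the stack of prestable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose the integral Chow groups of the stack $\mathfrak M_{g,n}$ of prestable curves, in every genus and with no bound on the number of nodes, into equivariant Chow groups of moduli of stable curves. For unpointed rational curves, the ring computed by Edidin and Fulghesu occurs as an additional summand. For pointed rational curves the result is a closed formula indexed by weighted trees. As an application we prove the injectivity conjecture of Bae and Schmitt in all genera.

## 1. Introduction

We work over a field $k$ and always assume $(g,n)\ne(1,0)$. Write $\mathfrak M_0=\mathfrak M_{0,0}$, and let $\mathfrak M_{g,n}^{\le c}$ be the locus of curves with at most $c$ nodes. Chow groups have integer coefficients unless stated otherwise.

### Known results

Edidin and Fulghesu [EF] proved that
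$$A^*(\mathfrak M_0^{\le1})=\mathbb Z[c_1,c_2,c_3]/(4c_3,\,2c_1c_3,\,c_1^2c_3),\qquad c_i=c_i(\pi_*\omega_\pi^\vee).\tag{1}$$
They left open the integral Chow ring for two or more nodes. Fulghesu [F] treated $\mathfrak M_0^{\le3}$ rationally. Oesinghaus [O] computed the integral Chow rings of the semistable loci in $\mathfrak M_{0,2}$ and $\mathfrak M_{0,3}$, using quasisymmetric functions.

Bae and Schmitt [BS1, BS2] determined the *rational* Chow ring of $\mathfrak M_{0,n}$. They conjectured that in every genus the rational Chow groups of $\mathfrak M_{g,n}$ are detected by stable curves, and checked some low degrees in genus zero.

### New results

A **type** is a stable graph $\Gamma$ of genus $g$ with $n$ labelled legs and any number $t(\Gamma)$ of unlabelled legs. Automorphisms may permute the unlabelled legs. Put $\overline M_\Gamma=\prod_v\overline M_{g(v),n(v)}$, where $n(v)$ is the valence, legs included. The legs and edges of $\Gamma$ are its **slots**.

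For $g=0$ and $n\le2$ we add one **exceptional type**, which has a single slot.

* If $n=1,2$, then $\overline M_\Gamma=B\mathbb G_m$, the group $\operatorname{Aut}\Gamma$ is trivial, and the slot counts as a labelled leg.
* If $n=0$, then $\overline M_\Gamma=B\mathbb G_m^2$ and the slot counts as an edge. The group $\operatorname{Aut}\Gamma=S_2$ swaps the two factors and reverses the edge.

A composition is a finite sequence of positive integers. A **decoration** $b$ of $\Gamma$ assigns

* a composition to each labelled leg;
* a nonempty composition to each unlabelled leg;
* a nonempty composition of even length to each oriented edge, reversed when the orientation is reversed.

Let $|b|$ be the sum of all the entries.

**Theorem A.** *(i) For $(g,n)\neq(0,0)$ there is an isomorphism*
$$A^d(\mathfrak M_{g,n})\cong\bigoplus_{(\Gamma,b)}A^{d-|b|}\big([\overline M_\Gamma/\operatorname{Aut}(\Gamma,b)]\big),$$
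*where the sum is over isomorphism classes of decorated types. For $(g,n)=(0,0)$ the same holds with the additional summand $A^d(\mathfrak M_0^{\le1})$.*

*(ii) For each type $\Gamma$ and each odd $r\ge3$ there are a finite $\operatorname{Aut}\Gamma$-set $U$ and an explicit morphism*
$$\tau_{\Gamma,r}\colon Y_{\Gamma,r}=[\overline M_\Gamma\times B\mathbb G_m^U/\operatorname{Aut}\Gamma]\to\mathfrak M_{g,n}.$$
*The ring homomorphisms $\tau_{\Gamma,r}^*$, together with restriction to $\mathfrak M_0^{\le1}$ when $(g,n)=(0,0)$, are jointly injective. In degree $d$ it suffices to use one $r\ge d$, the exceptional type, and the types with $t(\Gamma)+2|E(\Gamma)|\le d$.*

The isomorphism in (i) is given by pushforwards from boundary strata. The proof of (ii) constructs a left inverse, so products can be computed in the rings $A^*(Y_{\Gamma,r})$.

Now let $g=0$ and $n\ge1$. Root each dual tree $T$ at the vertex carrying the first marking. Call a vertex stable if $n(v)\ge3$. A weighting $a\colon V(T)\to\mathbb Z_{\ge0}$ is **admissible** if every stable vertex $v$ satisfies
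$$a(v)\le\begin{cases}n(v)-4&\text{if $v$ has a stable parent,}\\ n(v)-3&\text{otherwise.}\end{cases}$$

**Theorem B.** *For $n\geq1$,*
$$A^d(\mathfrak M_{0,n})\cong\bigoplus_{(T,a)\text{ admissible}}A^{\,d-|E(T)|-|a|}\big(B\operatorname{Aut}(T,a)\big).$$

The groups $\operatorname{Aut}(T,a)$ are built from symmetric groups by products and wreath products; see [T] for Chow rings of such groups. Section 4 gives an analogous formula for $A^*(\mathfrak M_0)[\frac12]$. It also treats $\mathfrak M_0^{\le3}$ integrally and shows that torsion of every prime power order occurs.

**Theorem C** (conjectured in [BS2]). *Let $F_m\colon\overline M_{g,n+m}\to\mathfrak M_{g,n}$ forget $m$ markings without stabilizing. There is $m_0$, depending only on $n$ and $d$, such that*
$$F_m^*\colon A^d(\mathfrak M_{g,n})_{\mathbb Q}\to A^d(\overline M_{g,n+m})_{\mathbb Q}$$
*is injective for all $m\ge m_0$.*

Two limitations should be noted. The ring structure is described by an embedding, not by generators and relations. For $\mathfrak M_0$, Theorem A holds integrally, but I evaluate its stable-curve summands in all degrees only after inverting $2$. These summands include $A^*([\overline M_{0,t}/S_t])$ for every $t\ge3$.

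### Conventions

We use Kresch's Chow groups [Kr], extended as in [BS1], so that $A^d(\mathfrak M_{g,n})=A^d(\mathfrak M_{g,n}^{\le c})$ for $c\ge d$. We use excision, homotopy invariance, projective pushforward, pullback between smooth stacks, and the projection and excess intersection formulas.

Write $A^*_G(X)=A^*([X/G])$, and write $\operatorname{tr}$ for pushforward along a finite étale cover. Suppose $G$ permutes a finite family of line bundles $(L_u)_{u\in U}$, and let $a\in\mathbb Z_{\ge0}^U$. Then
$$L^a:=c_{\rm top}\Big(\bigoplus_u L_u^{\oplus a_u}\Big)$$
is an equivariant class for the stabilizer $G_a$.

## 2. Permutation lattices

Let a finite group $G$ act on a smooth connected stack $X$. For a finite $G$-set $S$ put
$$A^i_G(X;\mathbb ZS)=A_G^i(X\times S)=\bigoplus_{s\in S/G}A^i_{G_s}(X).$$
An equivariant homomorphism $f\colon\mathbb ZS\to\mathbb ZS'$ is an invariant integer matrix, and hence a class in $A^0_G(X\times S\times S')$. It acts as a correspondence $f_*$. By base change, this makes $A^i_G(X;-)$ an additive functor on permutation lattices (compare Yoshida [Yo]). By the projection formula, pullback followed by transfer along a diagram of $G$-sets $S\leftarrow S''\to S'$ equals $f_*$, where $f$ is the matrix of the diagram.

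For a graded permutation lattice $P=\bigoplus_{j\ge0}P_j$ put
$$A^d_G(X;P)=\bigoplus_{i+j=d}A_G^i(X;P_j).$$
We say that a map $A^d_G(X;P)\to A^d_G(X;P')$ has **symbol** $f\colon P\to P'$ if it differs from $f_*$ by a map that strictly raises $i$. A map whose symbol is the identity is invertible. Hence *a map whose symbol has an equivariant left inverse in degrees $\le d$ is split injective.*

**Lemma 1.** *Let $U$ be a finite $G$-set. Let $L_u$ be the universal line bundles on $Y=X\times B\mathbb G_m^U$, and put $z_u=c_1(L_u)$.*

*(a) The maps $A^*_{G_a}(X)\ni\beta\mapsto\operatorname{tr}(L^a\beta)$ give an isomorphism*
$$A_G^*(X;\mathbb Z[z_u:u\in U])\cong A_G^*(Y).$$

*(b) Let $S$ be a graded $G$-set, and let $\theta\in A_G^*(Y\times S)$ have degree $\deg s$ on $Y\times\{s\}$. The map $A_G^*(X;\mathbb ZS)\to A_G^*(Y)$, $\beta\mapsto\operatorname{tr}(\theta\beta)$, has symbol $s\mapsto\bar\theta_s$. Here $\bar\theta_s\in\mathbb Z[z_u]$ is the nonequivariant restriction of $\theta_s$ to a geometric fibre of $Y\to X$.*

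*Proof.* (a) In degree $d$ we may replace $B\mathbb G_m$ by $\mathbb P^c$ with $c\ge d$. Fix a full flag in $\mathbb P^c$. The products of Schubert cells are permuted by $G$. The one with codimensions $(a_u)$ is a representation of $G_a$, and its closure has class $L^a$. Excision and homotopy invariance give surjectivity.

For injectivity, compose with the maps $\gamma\mapsto p_*(L^{c-a'}\gamma)$, where $p$ is the projection to $X$. The composite is the correspondence $p_*(L^aL^{c-a'})$, of codimension $|a|-|a'|$. It vanishes in negative codimension and equals $\delta_{aa'}$ in codimension zero. So its symbol is the identity.

(b) Expand $\theta$ using (a) for the groups $G_s$. By the projection formula, the map is the correspondence formed by the coefficients of this expansion. Restriction to a fibre retains exactly the coefficients of codimension zero. ∎

The ring $\mathrm{QSym}$ of quasisymmetric functions has the basis
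$$M_\alpha=\sum_{i_1<\dots<i_l}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l},$$
indexed by compositions $\alpha=(\alpha_1,\dots,\alpha_l)$. Put $\sigma=M_{(1)}=\sum x_i$. Then $\sigma M_\alpha$ is a sum of $2l+1$ terms. Each is obtained by raising one entry of $\alpha$ by $1$, or by inserting a $1$ in one of the $l+1$ gaps.

Let $\mathrm{QSym}_+$ and $I$ be the spans of the $M_\alpha$ of length at least $1$ and at least $2$, respectively. Let $I_r$ be the image of $I$ in $\mathbb Z[x_1,\dots,x_r]$. It has as basis the $M_\alpha$ of lengths $2,\dots,r$, and it agrees with $I$ in degrees $\le r$. The group $S_2$ acts by reversing compositions and the order of the variables.

The next lemma handles automorphisms that reverse a chain of rational curves.

**Lemma 2.** *Let $r\geq 3$ be odd. As a graded $S_2$-lattice, $I_r/\sigma I_r$ is isomorphic to the permutation lattice on the nonempty compositions of even length less than $r$. The map*
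$$j\colon I_r/\sigma I_r\to\mathbb Z[x_1,\dots,x_r]/(\sigma)$$
*has a graded equivariant left inverse.*

*Proof.* Multiplication by $\sigma$ is injective on $I_r\otimes\mathbb F_p$ for every prime $p$, so $I_r/\sigma I_r$ is torsion-free.

We next show that $j$ is injective modulo $p$. Let $0\neq f\in I_r\otimes\mathbb F_p$ be divisible by $\sigma$ as a polynomial, and let $l\ge2$ be the least length occurring in $f$. Then $f(x_1,\dots,x_l,0,\dots,0)$ is divisible by the coprime polynomials $x_1\cdots x_l$ and $x_1+\dots+x_l$. We can therefore cancel the length $l$ terms of $f$ by subtracting $\sigma$ times a combination of $M_\alpha$ of length $l$. Repeating this shows that $f\in\sigma I_r\otimes\mathbb F_p$. Thus $j$ is injective with torsion-free cokernel.

Every $S_2$-lattice is a sum of trivial, sign and regular lattices. So it is a permutation lattice exactly when its Tate cohomology $\hat H^{-1}$ vanishes. In that case $\hat H^0$ is the $\mathbb F_2$-vector space on the fixed basis elements. Extensions between permutation lattices split.

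The palindromes form a basis of $\hat H^0(I_r)$. On this group, $\sigma$ inserts a central $1$ in a palindrome of even length and raises the central entry of a palindrome of odd length. All other terms cancel in pairs. Since $r$ is odd, this map is injective, and its image is spanned by the palindromes of odd length.

By the long exact sequence, $I_r/\sigma I_r$ is a permutation lattice, and its $\hat H^0$ has as basis the palindromes $\gamma\gamma^{\rm rev}$ of even length. Its Hilbert series is
$$(1-q)\sum_{l=2}^r\Big(\frac q{1-q}\Big)^l=\sum_{l=2,4,\dots,r-1}\Big(\frac q{1-q}\Big)^l.$$
The rank and $\hat H^0$ determine a permutation $S_2$-lattice, so the first assertion follows.

Eliminating the middle variable shows that the target of $j$ is a permutation lattice, with
$$\hat H^0=\mathbb F_2[y_1,\dots,y_{(r-1)/2}],\qquad y_i=x_ix_{r+1-i}.$$
The class of $M_{\gamma\gamma^{\rm rev}}$ maps to $M_\gamma(y)$, and these elements are linearly independent. Hence $\hat H^{-1}(\operatorname{coker}j)=0$, and $j$ splits. ∎

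By the lemma we may fix a graded invariant decomposition
$$I=Q\oplus\sigma I.$$
Here $Q$ is isomorphic to the permutation lattice on all nonempty compositions of even length. It need not be spanned by the corresponding $M_\alpha$.

## 3. Proof of Theorem A

### 3.1. The stratification

A **length function** $\ell$ on a type $\Gamma$ assigns an integer to each slot. It is at least $0$ on labelled legs, at least $1$ on unlabelled legs, and at least $2$ on edges.

Form a prestable graph $\Gamma_\ell$ by replacing each slot with a chain of unstable rational vertices having the given number of edges. The chain replacing an unlabelled leg ends in a vertex of valence one. For an exceptional type, $\Gamma_\ell$ is the chain with $\ell$ edges and no stable vertex.

A curve has **type $\Gamma$ and lengths $\ell$** if its dual graph becomes $\Gamma_\ell$ after contracting every edge whose ends are both stable. Every curve outside $\mathfrak M_0^{\le1}$ has a unique pair $(\Gamma,\ell)$, up to isomorphism. Put
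$$\mathfrak M_{\Gamma_\ell}=\prod_{v\in V(\Gamma_\ell)}\mathfrak M_{g(v),n(v)},\qquad G=\operatorname{Aut}\Gamma.$$
The gluing map $\xi\colon[\mathfrak M_{\Gamma_\ell}/G_\ell]\to\mathfrak M_{g,n}$ is finite and unramified. Its source parametrizes curves with a set of distinguished nodes such that smoothing the other nodes gives the graph $\Gamma_\ell$.

The **complexity** of a nonexceptional type is $(t(\Gamma),|E(\Gamma)|)$, ordered lexicographically. The exceptional type is declared less complex than all others.

**Lemma 3.** *The curve glued from a point of $\mathfrak M_{\Gamma_\ell}$ has type $\Gamma$ or a type of greater complexity. In the first case, each unstable vertex carries a chain of unstable components, and each stable vertex carries a stable curve with such chains (possibly empty) inserted at its markings.*

*Proof.* This is clear for exceptional types. Otherwise $t$ counts the rational vertices of valence one. Each such vertex degenerates to a tree containing at least one such vertex, so $t$ cannot drop.

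Suppose $t$ is unchanged. Then the unstable vertices carry chains and the stable vertices carry semistable curves. Distinct edges of $\Gamma$ therefore give distinct edges of the new type. Any unstable chain inside one of the semistable curves, other than a chain leading to a marking, creates a further edge. The lemma follows. ∎

Fix $d$ and an odd $r\ge\max(d,3)$. We work in $\mathfrak M_{g,n}^{\le c}$ with $c$ sufficiently large. List the finitely many types that occur as $\Gamma_1,\Gamma_2,\dots$, in order of nondecreasing complexity.

Let $W_0=\mathfrak M_0^{\le1}$ if $(g,n)=(0,0)$, and $W_0=\emptyset$ otherwise. Let $W_i$ be the union of $W_0$ and the curves of types $\Gamma_1,\dots,\Gamma_i$. By Lemma 3, each $W_i$ is open. Within a fixed type, the total length is upper semicontinuous.

### 3.2. The classes

Define $\mathrm{st}\colon\mathfrak M_{\Gamma_\ell}\to\overline M_\Gamma$ by stabilizing the curves at the stable vertices. For exceptional types use the following line bundles instead, where $\mathbb T_h$ is the tangent line at a half-edge $h$.

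* For $n=1,2$, use the tangent line at the first marking.
* For $n=0$, use the bundles $\mathbb T_h(\Delta)$ on the two end factors $\mathfrak M_{0,1}$, where $\Delta$ is the boundary divisor.

For an edge $e=\{h,h'\}$ of $\Gamma_\ell$ put $N_e=\mathbb T_h\otimes\mathbb T_{h'}$. The normal bundle of $\xi$ is $\bigoplus_e N_e$. An edge $\epsilon$ of $\Gamma$ gives a line bundle $N_\epsilon$ on $\overline M_\Gamma$ in the same way. In the exceptional case, $N_\epsilon$ is the product of the two universal bundles.

Suppose $\epsilon$ is replaced by the edges $e_1,\dots,e_l$. On the open part of $\mathfrak M_{\Gamma_\ell}$ where the curve has type $\Gamma$, let $\Delta_0,\dots,\Delta_l$ be the divisors on which this chain has an additional node in the respective gap. There is a canonical isomorphism
$$\mathrm{st}^*N_\epsilon\cong N_{e_1}\otimes\dots\otimes N_{e_l}\otimes\mathcal O(\Delta_0)\otimes\dots\otimes\mathcal O(\Delta_l).\tag{2}$$

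It is the product of the standard isomorphisms $\mathrm{st}^*\mathbb T_h\cong\mathbb T_h(\Delta)$ at the two ends and $\mathcal O\cong\mathbb T_h\otimes\mathbb T_{h'}(\Delta)$ at the bivalent vertices. The latter is defined by $dz|_0\otimes d(z^{-1})|_\infty$. This section is symmetric in the two markings, and the local equation $xy=t$ shows that it vanishes simply on $\Delta$. Thus (2) is compatible with automorphisms, including those reversing $\epsilon$.

On curves of type $\Gamma$, the map $\mathrm{st}$ does not change if we distinguish additional nodes of the chains. For the exceptional type with $n=0$, this follows from the isomorphism at bivalent vertices. In all other cases it is immediate.

Define the graded permutation $G$-lattice
$$P_\Gamma=\bigotimes_{\text{labelled legs}}\mathrm{QSym}\ \otimes\bigotimes_{\text{unlabelled legs}}\mathrm{QSym}_+\ \otimes\bigotimes_{\text{edges}}I .$$
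An element $w$ of its monomial basis consists of a length function $\ell$ and a positive integer $w_e$ for each edge $e$ of $\Gamma_\ell$. Define
$$\Phi_\Gamma\colon A_G^*(\overline M_\Gamma;P_\Gamma)\to A^*(\mathfrak M_{g,n}),\qquad
\Phi_\Gamma(w,\beta)=\xi_*\operatorname{tr}_{G_w}^{G_\ell}\big(N^{w-1}\cdot\mathrm{st}^*\beta\big)$$
for $\beta\in A^*_{G_w}(\overline M_\Gamma)$. This map preserves degrees. By Lemma 3, the image of $\Phi_{\Gamma_i}$ restricts to zero on $W_{i-1}$.

Let $Q_\Gamma\subset P_\Gamma$ be obtained by replacing each factor $I$ with $Q$. It is isomorphic to the permutation lattice on the decorations of $\Gamma$. Thus the sum in Theorem A(i) is $\bigoplus_\Gamma A^d_G(\overline M_\Gamma;Q_\Gamma)$. Let $\Phi'_\Gamma$ be the restriction of $\Phi_\Gamma$ to $A^*_G(\overline M_\Gamma;Q_\Gamma)$.

### 3.3. Generation

**Proposition 4.** *For $\Gamma=\Gamma_i$, the image of $\Phi'_\Gamma$ in $A^d(W_i)$ is the kernel of $A^d(W_i)\to A^d(W_{i-1})$.*

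*Proof.* **Step 1: the assertion holds for $\Phi_\Gamma$.**

Let $S_\ell$ be the locus of curves of type $\Gamma$ and lengths $\ell$. Remove from $W_i$ the curves of type $\Gamma$ with greater total length. By Lemma 3, over the remaining open set the distinguished nodes of a point in the source of $\xi$ are exactly the nodes on unstable components. So there $\xi$ is a closed immersion onto $S_\ell$.

Add a second marking to each rational component of valence one. This gives an affine bundle $S'_\ell\to S_\ell$, which does not change Chow groups.

A smooth two-pointed rational curve is equivalent to a line, namely its tangent line at either marking. Solve for these lines successively along each chain. This shows that $S'_\ell$ is the quotient by $G_\ell$ of the stack of the following data:
$$\begin{gathered}\text{a point of }\overline M_\Gamma,\quad\text{a line }N_e\text{ for each edge $e$ of }\Gamma_\ell,\\
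\text{an isomorphism }N_\epsilon\cong N_{e_1}\otimes\dots\otimes N_{e_l}\text{ for each edge $\epsilon$ of }\Gamma.\end{gathered}\tag{3}$$

Hence $S'_\ell$ is open in a vector bundle over $[\overline M_\Gamma\times B\mathbb G_m^{E(\Gamma_\ell)}/G_\ell]$. By Lemma 1(a), the Chow groups of $S_\ell$, and of its open substacks, are spanned by the classes $\operatorname{tr}(N^{w-1}\beta)$. Excision and induction on the total length complete Step 1.

**Step 2: $\Phi_\Gamma$ and $\Phi'_\Gamma$ have the same image on $W_i$.**

Let $P^+$ be the lattice with basis the pairs $(J,w)$, where $J$ is a nonempty set of edges of $\Gamma$. Give $(J,w)$ degree $|J|+|w|$. Define $\mu\colon P^+\to P_\Gamma$ by multiplying $w$ by $\sigma$ in each factor indexed by $J$.

Expanding $I=Q\oplus\sigma I$ in every edge factor shows that $Q_\Gamma\oplus P^+\to P_\Gamma$ has an equivariant section. It therefore suffices to prove the following identity on $W_i$, for $H=G_{J,w}$ and $\beta\in A^*_H(\overline M_\Gamma)$:
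$$\Phi_\Gamma(\mu_*\beta)=\Phi_\Gamma\Big(w,\ \operatorname{tr}_H^{G_w}\Big(\beta\cdot c_{\rm top}\big(\textstyle\bigoplus_{\epsilon\in J}N_\epsilon\big)\Big)\Big).\tag{4}$$
Indeed, the class on $\overline M_\Gamma$ appearing on the right has greater codimension than $\beta$, so descending induction on this codimension applies.

Write (2) as $\mathrm{st}^*N_\epsilon=\bigotimes_{p\in\Pi_\epsilon}\mathcal L_p$, with $2l+1$ factors. Put $\Pi=\prod_{\epsilon\in J}\Pi_\epsilon$. We claim that
$$c_{\rm top}\Big(\bigoplus_{\epsilon\in J}\bigotimes_{p\in\Pi_\epsilon}\mathcal L_p\Big)=\sum_{\pi\in\Pi/H}\operatorname{tr}_{H_\pi}^H\,c_{\rm top}\Big(\bigoplus_{\epsilon\in J}\mathcal L_{\pi(\epsilon)}\Big).\tag{5}$$
To see this, pull back to the total space of $\bigoplus_p\mathcal L_p$, with tautological sections $y_p$. The section $(\prod_{p\in\Pi_\epsilon}y_p)_\epsilon$ is regular. Its zero scheme is the reduced union, over $\pi\in\Pi$, of the subbundles $\{y_{\pi(\epsilon)}=0\text{ for all }\epsilon\}$. Taking classes proves (5).

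Substitute (5) into the right side of (4). A factor $\mathcal L_{\pi(\epsilon)}=N_e$ raises $w_e$ by one. The factors of the form $\mathcal O(\Delta_j)$ have canonical sections. Their common zero scheme has the expected codimension, and its cycle is the pushforward under the gluing map that inserts one new edge in each chosen gap. The new edges have weight $1$.

Let $w^\pi$ be the resulting basis element. We obtain $\Phi_\Gamma$ applied to the pullback and transfer of $\beta$ along
$$(J,w)\ \longleftarrow\ (J,w,\pi)\ \longmapsto\ w^\pi .$$
By the rule for $\sigma M_\alpha$, the matrix of this diagram is $\mu$. This proves (4). ∎

### 3.4. Independence

Let $Y_{\Gamma,r}=S'_\ell$ for the constant length function $\ell=r$, and let $\tau=\tau_{\Gamma,r}$ be its map to $\mathfrak M_{g,n}$. Since $r$ is odd, the chain on each edge of $\Gamma$ has a middle node. We can eliminate its line from (3) equivariantly. This gives
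$$Y_{\Gamma,r}=[\overline M_\Gamma\times B\mathbb G_m^U/G],$$
where $U$ is the set of the remaining edges of $\Gamma_\ell$.

**Proposition 5.** *The map $\tau^*\Phi'_\Gamma$ is split injective in degree $d$.*

*Proof.* By Lemma 3, lifting a curve of $Y_{\Gamma,r}$ through a gluing map of type $\Gamma$ amounts to choosing a subset of the $r$ nodes in each slot. These nodes persist throughout the family. So the fibre product of $\tau$ and $\xi$ is finite étale over $Y_{\Gamma,r}$, and the excess bundle is the whole normal bundle $\bigoplus N_e$. The map $\mathrm{st}$ becomes the projection to $\overline M_\Gamma$.

The excess intersection formula therefore gives
$$\tau^*\Phi_\Gamma(w,\beta)=\operatorname{tr}(\theta_w\beta).$$
Here $\theta_w$ is the transfer of $N^w$ over all order-preserving placements of the compositions of $w$ among the $r$ nodes of their slots.

Restrict to a geometric fibre over $\overline M_\Gamma$. There $\theta_w$ becomes the product, over the slots, of the polynomials $M_\alpha(x_1,\dots,x_r)$, where $x_j=c_1(N_{e_j})$. On each edge of $\Gamma$ these variables satisfy the single relation $x_1+\dots+x_r=0$. By Lemma 1(b), the symbol of $\tau^*\Phi'_\Gamma$ is a tensor product of copies of
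$$\mathrm{QSym}\to\mathbb Z[x_1,\dots,x_r],\qquad \mathrm{QSym}_+\to\mathbb Z[x_1,\dots,x_r],\qquad Q\to\mathbb Z[x_1,\dots,x_r]/(\sigma).$$

In degrees $\le r$, the first two maps have left inverses, given by extracting coefficients. The third has an $S_2$-equivariant left inverse by Lemma 2. Use the same left inverse for all slots of the same kind. Their tensor product is a $G$-equivariant left inverse of the symbol. ∎

*End of the proof of Theorem A.* Only the exceptional type and the types with $t(\Gamma)+2|E(\Gamma)|\le d$ can contribute in degree $d$. Take $c$ large enough that their stacks $Y_{\Gamma,r}$ map into $\mathfrak M_{g,n}^{\le c}$.

The matrix $(\tau_{\Gamma_i,r}^*\Phi'_{\Gamma_j})$ vanishes for $j>i$. Its diagonal entries are split injective by Proposition 5. Hence $\bigoplus\Phi'_\Gamma$ has a left inverse that factors through the maps $\tau^*_{\Gamma,r}$.

By Proposition 4 and induction on $i$, the image of $\bigoplus\Phi'_\Gamma$ is the kernel of the surjection $A^d(\mathfrak M_{g,n})\to A^d(W_0)$. Both parts of the theorem follow. ∎

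## 4. Genus zero

The functor $A^*_H(\mathrm{pt};-)$ of Section 2 extends, by taking images of idempotents, to direct summands of permutation lattices. The same holds over $\mathbb Z[\frac12]$.

**Proposition 6.** *Let $X=\prod_v\overline M_{0,n(v)}$, and let a finite group $H$ act by permuting the factors and markings. Put $R=\mathbb Z$ if there is an $H$-invariant choice of one marking in each factor, and $R=\mathbb Z[\frac12]$ otherwise. Then $A^*(X)_R$ is a direct summand of a graded permutation lattice over $R$. For every graded permutation lattice $P$,*
$$A_H^*(X;P)_R\cong A_H^*\big(\mathrm{pt};A^*(X)_R\otimes P\big).$$

*Proof.* We use decomposition of the diagonal in the category of $H$-equivariant Chow motives, with correspondences $A^*_H(X\times X')_R$. A graded permutation lattice $P'$ of finite rank defines a motive $h(P')$, which is a sum of Tate twists of finite $H$-sets.

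Suppose that $h(X)$ is the image of an idempotent $e$ of some $h(P')$. The components of $e$ are classes in groups $A^i_H(S\times S')$. Components with $i>0$ strictly lower the degree in $P'$, so they form a nilpotent ideal. Thus $e$ is conjugate to its part $e_0$ of codimension zero. This is an idempotent of $P'_R$ with image $A^*(X)_R$, and the proposition follows after tensoring with $h(P)$. It remains to show that $h(X)$ is such a summand.

First assume that each factor has an invariantly chosen marking, its root. Each stratum of $X$ is a product $M_F$ of spaces $M_{0,K\sqcup\{0\}}$, where $0$ is the half-edge pointing towards the root. Placing $0$ at infinity identifies $M_{0,K\sqcup\{0\}}$ with an open substack of $[(\mathbb A^K/\mathbb A^1)/\mathbb G_m]$. Up to duality, the universal line bundle is the cotangent line $L$ at $0$.

By Lemma 1(a) and excision, $A^*_H(X)$ is spanned by the classes
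$$\operatorname{tr}_{H'}^H\big(\beta\cdot\xi_{F*}L^a\big),\qquad H'=H_{F,a},\quad\beta\in A^*(BH'),$$
where $\xi_F$ is the inclusion of the closure of $M_F$.

Apply this to $X\times X$. Its strata are products, so the diagonal is a sum of classes $\operatorname{tr}_{H'}^H(\gamma\times\gamma')$ with $\gamma,\gamma'\in A^*_{H'}(X)$. Each such correspondence factors through a twist of $h(H/H')$. So the identity of $h(X)$ factors through some $h(P')$.

In general, let $X'=\prod_v\overline M_{0,n(v)+1}\to X$ be the product of the universal curves. The new markings are invariant roots. The equivariant class $c_{\rm top}(\bigoplus_v\omega_v^\vee)$ has fibre degree a power of $2$. After inverting $2$, the motive $h(X)$ is therefore a summand of $h(X')$. ∎

*Proof of Theorem B.* We use the basis of Yuzvinsky and Feichtner–Yuzvinsky [Yu, FY] for Keel's ring [Ke]. It states that $A^*(\overline M_{0,K\sqcup\{0\}})$ has the $\mathbb Z$-basis
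$$\psi_0^{\,a(\mathrm{root})}\prod_{v\ne\mathrm{root}}D_v^{\,a(v)+1}.$$
Here the underlying tree runs over the stable trees rooted at $0$, and $D_v$ is the divisor of the edge joining $v$ to its parent. The weights satisfy $0\le a(v)\le n(v)-3$ at the root and $0\le a(v)\le n(v)-4$ elsewhere. The symmetric group of $K$ permutes this basis, and products of these elements form a basis for a product of such spaces.

Let $\Gamma$ be nonexceptional, and root each vertex at the half-edge pointing towards the first marking. By Proposition 6, the contribution of $\Gamma$ is a sum over orbits of pairs consisting of a decoration and a basis element of $A^*(\overline M_\Gamma)$. Each orbit contributes the shifted Chow groups of the classifying stack of its stabilizer.

We now identify decorations with weighted chains of unstable vertices.

* On a leg, the composition $(\alpha_1,\dots,\alpha_j)$ corresponds to $j$ vertices with weights $\alpha_i-1$. This chain has $j$ edges, so the degrees agree.
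* On an edge, a chain of $j\geq1$ vertices with weights $a_i$ has degree $j+1+\sum a_i$. There are $2^{s-2}$ such chains of degree $s\geq 2$, and equally many compositions of $s$ of even length. No automorphism reverses an edge, so any fixed bijection will do.

The pairs above thus correspond to the admissible weighted trees of type $\Gamma$, with the same degrees and automorphism groups.

The exceptional type contributes $A^*(B\mathbb G_m)\otimes\mathrm{QSym}$. This accounts for the trees without stable vertices, with the first factor recording the weight of the root. ∎

For $n=0$, Theorem A, Proposition 6 and Lemma 1(a) give
$$A^*(\mathfrak M_0)[\tfrac12]\cong\mathbb Z[\tfrac12][c_1,c_2]\ \oplus\ \bigoplus_\Gamma A^*_{\operatorname{Aut}\Gamma}\big(\mathrm{pt};A^*(\overline M_\Gamma)[\tfrac12]\otimes Q_\Gamma\big).$$

**Corollary 7.** *As graded groups,*
$$A^*(\mathfrak M_0^{\le3})\cong A^*(\mathfrak M_0^{\le1})\oplus A^{*-2}\big(B(\mathbb G_m^2\wr S_2)\big)\oplus A^{*-3}\big(B(\mathbb G_m\wr S_3)\big).$$
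*Restriction to $\mathfrak M_0^{\le1}$ and to the two three-nodal strata is an injective ring homomorphism.*

*Proof.* Outside $\mathfrak M_0^{\le1}$ there are only the chains with two or three nodes and the star with three leaves. Repeat Section 3 with the following changes.

For the chains, use $I_3$ in place of $I$ and take $r=3$. This is valid because terms with more than three nodes restrict to zero. For the star, use the span of the one-part compositions in place of $\mathrm{QSym}_+$, and take $r=1$. The symbols now split in all degrees.

By Lemma 2, $I_3/\sigma I_3\cong xy\,\mathbb Z[x,y]$, with $S_2$ swapping $x$ and $y$. Lemma 1(a) then identifies the two summands. ∎

The ring $A^*(\mathfrak M_0^{\le2})$ is the quotient of this ring by the classes $\Phi_\Gamma(w,\beta)$ for which $w$ has three edges. As a check, Corollary 7 gives the rational Hilbert series
$$\frac{1+q^3+2q^4+q^5+q^6}{(1-q)(1-q^2)^2(1-q^3)}$$
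for $\mathfrak M_0^{\le3}$, in agreement with [BS2].

**Example.** Let $k=\mathbb C$. In degrees $\le5$, the only types contributing to $A^*(\mathfrak M_0)$ are the exceptional type and the one-vertex types with $3$, $4$ or $5$ legs. Counting decorations and using (1) gives the following.

| $d$ | rank of $A^d(\mathfrak M_0)$ | torsion subgroup |
|---|---|---|
| 0 | 1 | $0$ |
| 1 | 1 | $0$ |
| 2 | 3 | $0$ |
| 3 | 5 | $\mathbb Z/4\oplus\mathbb Z/2$ |
| 4 | 13 | $(\mathbb Z/2)^3$ |
| 5 | 27 | $\mathbb Z/4\oplus(\mathbb Z/2)^8\oplus\mathbb Z/3$ |

**Corollary 8.** *Over $\mathbb C$, for every $n\ge0$, the ring $A^*(\mathfrak M_{0,n})$ has torsion elements of every prime power order.*

*Proof.* Let $t\ge3$ be a power of a prime $p$. By Theorem A, $A^{*-t}_{S_t}(\overline M_{0,n+t})$ is a direct summand. The cyclic group $C_t$ has a fixed point in $\overline M_{0,n+t}$: put the $t$ points at the roots of unity and attach the other markings at infinity.

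Consider the torsion class $c_{\varphi(t)}$ of the permutation representation, where $\varphi$ is Euler's function. At the fixed point it restricts to the term of degree $\varphi(t)$ in
$$\prod_{i=0}^{t-1}(1+ix)\in\mathbb Z[x]/(tx).$$
Exactly $\varphi(t)$ of the integers $i$ are prime to $p$, so the coefficient of this term is prime to $p$. The order of the class is therefore divisible by $t$. ∎

The next corollary answers Question 2 of [BS2] in the negative.

**Corollary 9.** *The Hilbert series $y(q)$ of $A^*(\mathfrak M_{0,1})_{\mathbb Q}$ is not a rational function.*

*Proof.* Join two admissible trees to a new root through two new bivalent vertices, giving all new vertices weight zero. The result is admissible, has four more edges, and determines the unordered pair of trees. Hence $y\ge\frac12q^4y^2$ coefficientwise.

If $y$ were rational, it would have a pole at its radius of convergence $\rho\in(0,1]$, by Pringsheim's theorem. But the inequality gives $y(q)\le2q^{-4}$ on $(0,\rho)$. ∎

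## 5. Proof of Theorem C

In this section coefficients are rational. We use two results from [BS2].

* For $n\ge1$, the group $A^j(\mathfrak M_{0,n})$ is spanned by $\psi_1^j$ and finitely many pushforwards of monomials in $\psi$-classes from trees with at least one edge.
* The exterior product $A^*(\mathfrak M_{0,n})\otimes A^*(Y)\to A^*(\mathfrak M_{0,n}\times Y)$ is surjective when $Y$ is a product of stacks of stable curves and of rational prestable curves.

Let $n\in\{1,2\}$. The smooth locus $\mathfrak M^{\rm sm}_{0,n}$ has Chow ring $\mathbb Q[\psi_1]$. Let $\lambda_j(\alpha)$ be the coefficient of $\psi_1^j$ in the restriction of $\alpha\in A^*(\mathfrak M_{0,n})$ to this locus.

**Lemma 10.** *For $n\in\{1,2\}$, fixed $j$, and all sufficiently large $m$, there is $\eta\in A^*(\overline M_{0,n+m})$ such that $\lambda_j(\alpha)=\int\eta\cdot F_m^*\alpha$ for all $\alpha$.*

*Proof.* Let $f_q\colon\overline M_{0,n+q}\to\mathfrak M_{0,n}$ attach a constant copy of $\mathbb P^1$ at each of the last $q$ markings. For $m\ge2q$ we have $f_q=F_m\circ\iota_q$, where $\iota_q$ places $m$ fixed distinct points on these tails, at least two on each. If $k$ is finite we may first pass to a finite extension, which is harmless with rational coefficients.

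For $\alpha\in A^j(\mathfrak M_{0,n})$ put
$$p_\alpha(q)=\int_{\overline M_{0,n+q}}\psi_1^{\,n+q-3-j}\,f_q^*\alpha .$$
*We claim that for large $q$ this is a polynomial in $q$ with constant term $\lambda_j(\alpha)$.*

For $\alpha=\psi_1^j$ it equals $1$. Now let $\alpha$ be the pushforward of a $\psi$-monomial from a tree $T$ with at least one edge, so that $\lambda_j(\alpha)=0$. By the excess intersection formula [BS1], $f_q^*\alpha$ is a sum of strata of $\overline M_{0,n+q}$ decorated by $\psi$-monomials. Each term arises as follows.

1. Some unmarked leaves of $T$ are matched with distinct attached tails. A leaf matched with the tail at marking $i$ is replaced by that marking and contributes the excess factor $-\psi_i$. The term vanishes if the leaf carries a positive power of $\psi$.
2. The other extra markings are distributed over the remaining vertices so that the tree becomes stable.

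Let $\Sigma$ be the set of extra markings that are matched with leaves or placed on vertices other than the root. The tree $T$ has a nonroot vertex meeting just one edge. Since $n\le2$, this vertex is unstable, so it must be matched or receive a marking. Hence $\Sigma\ne\emptyset$.

A term contributes to the integral only if the dimension at each nonroot vertex equals the degree of its $\psi$-monomial. This bounds $s=|\Sigma|$ independently of $q$.

For fixed $s$, the terms sum to $\binom qs$ times a linear combination, with coefficients independent of $q$, of integrals at the root:
$$\int_{\overline M_{0,D+3}}\psi_1^{D-|b|}\prod_{h\ne1}\psi_h^{b_h}=\frac{D(D-1)\cdots(D-|b|+1)}{\prod_h b_h!}.$$
Here $D-q$ and the nonzero exponents $b_h$ do not depend on $q$. Since $s\geq1$, the total is a polynomial vanishing at $q=0$. This proves the claim.

The space $A^j(\mathfrak M_{0,n})$ is finite-dimensional. Lagrange interpolation therefore gives finitely many large integers $q$ and rational numbers $c_q$ such that $\lambda_j(\alpha)=\sum c_q\,p_\alpha(q)$ for all $\alpha$ of degree $j$. For $m\ge2\max q$ take
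$$\eta=\sum_q c_q\,\iota_{q*}\psi_1^{\,n+q-3-j}.$$
In degrees other than $j$, both sides of the asserted formula vanish. ∎

Choose $m_1$ so that Lemma 10 holds for $n=1,2$, all $j\le d$ and all $m\ge m_1$. Now let $(g,n)$ be arbitrary, and let $\alpha\in A^d(\mathfrak M_{g,n})$ satisfy $F_m^*\alpha=0$.

**Lemma 11.** *Let $\Lambda$ be a prestable graph whose set $V_0$ of unstable vertices is nonempty and consists of rational vertices of valence one or two. Put $X=\prod_{v\notin V_0}\overline M_{g(v),n(v)}$. If $m\ge m_1|V_0|$, then $\alpha$ pulls back to zero on $X\times\prod_{u\in V_0}\mathfrak M^{\rm sm}_{0,n(u)}$.*

*Proof.* Write the pullback of $\alpha$ to $X\times\prod_u\mathfrak M_{0,n(u)}$ as $\sum_i\beta_i\times\prod_u\alpha_{i,u}$. Write $m=\sum_u m_u$ with each $m_u\ge m_1$.

The gluing map $X\times\prod_u\overline M_{0,n(u)+m_u}\to\mathfrak M_{g,n}$ factors through $F_m$. Hence
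$$\sum_i\beta_i\times\prod_uF_{m_u}^*\alpha_{i,u}=0.$$
Multiply by the classes of Lemma 10 and push forward to $X$. This gives
$$\sum_i\beta_i\prod_u\lambda_{j_u}(\alpha_{i,u})=0\qquad\text{for all }j_u\le d.$$
These are the coefficients of the required pullback as a polynomial in the $\psi$-classes of the unstable vertices. ∎

Fix an odd $r\geq\max(d,3)$. Apply Lemma 11 to the graphs $\Gamma_\ell$ with $\ell=r$ that are needed in Theorem A(ii). Their numbers of unstable vertices are bounded in terms of $n$ and $d$. So for $m\ge m_0(n,d)$ we obtain $\tau_{\Gamma,r}^*\alpha=0$ whenever $\Gamma$ has at least one slot. Two restrictions remain to be checked.

**The type without slots.** Here $n=0$, $g\ge2$ and $Y_{\Gamma,r}=\overline M_g$. Let $(C,p)$ be the universal curve over $\overline M_{g,1}$, and blow up $C\times\mathbb A^1$ along $p\times\{0\}$. This defines a morphism $\overline M_{g,1}\times\mathbb A^1\to\mathfrak M_{g,0}$. At $1$ it is $F_1$, and at $0$ it factors through $\overline M_{g,1}\times\mathfrak M_{0,1}^{\rm sm}$. Lemma 11 and homotopy invariance give $F_1^*\alpha=0$.

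Let $Z\subset\overline M_{g,1}$ be the closed locus where $p$ lies on a smooth rational component with exactly two nodes. Outside $Z$, the map $F_1$ agrees with the forgetful map $\pi\colon\overline M_{g,1}\to\overline M_g$. So $\pi^*(\alpha|_{\overline M_g})$ is supported on $Z$. The locus $Z$ is finitely covered by gluing maps with $p$ on a factor $\overline M_{0,3}$, so $\psi_p$ annihilates classes supported on it. Therefore
$$(2g-2)\,\alpha|_{\overline M_g}=\pi_*\big(\psi_p\cdot\pi^*(\alpha|_{\overline M_g})\big)=0.$$

**The open set $\mathfrak M_0^{\le1}$.** By (1), the restriction of $\alpha$ is a polynomial in $c_1$ and $c_2$. On $\mathfrak M^{\rm sm}_{0,1}\times\mathfrak M^{\rm sm}_{0,1}$, the bundle $\pi_*\omega_\pi^\vee$ has Chern roots $0,\psi,\psi'$. So $c_1$ and $c_2$ remain algebraically independent there. By Lemma 11, the polynomial is zero.

Theorem A(ii) now gives $\alpha=0$. ∎

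Rational coefficients are necessary in Theorem C. The groups $A^*(\overline M_{0,n+m})$ are torsion-free [Ke], so $F_m^*$ kills the classes of Corollary 8.
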